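\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Gr{{\rm Gr}}
\def\SL{{\rm SL}}
\def\Ch{\operatorname{Ch}}
\def\tCh{\widetilde{\Ch}}
\def\Conv{\operatorname{Conv}}
\def\Trop{\operatorname{Trop}}
\def\Spec{\operatorname{Spec}}
\def\val{\operatorname{val}}
\def\lc{\operatorname{lc}}
\def\init{\operatorname{in}}
\def\tDelta{{\tilde\Delta}}
\def\oR{{\mathring R}}
\def\oPi{{\mathring\Pi}}
\def\sP{{\mathsf P}}
\def\T{{\mathcal T}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\CC{{\mathcal C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
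\title{Toric charts for nonnegative Chow quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Arkani-Hamed, Lam, and Spradlin showed that the nonnegative Chow quotient of the Grassmannian, stratified by subdivisions of the hypersimplex, is homeomorphic to a polytope. We determine all flag varieties of simple groups with this property: they are the complete flag varieties and the type $A$ flag varieties with consecutive ranks. In these cases the statement holds for every projected Richardson variety, and it is algebraic: the normalized Chow quotient is toric near its nonnegative part. Normalization cannot be omitted. For all but finitely many $(k,n)$ with $3\le k\le n-3$, the Chow quotient of $\Gr(k,n)$ has several branches at some nonnegative point. This answers a question of Arkani-Hamed, Lam, and Spradlin in the negative.
\end{abstract}
\maketitle
\tableofcontents

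\section{Introduction}
\subsection{}
Kapranov's Chow quotient $\Ch(k,n)$ of the Grassmannian \cite{Kap} compactifies the space of $n$ generic points in $\PP^{k-1}$. Its points are unions of torus orbit closures whose moment polytopes subdivide the hypersimplex, and its boundary strata can be very singular \cite{Laf,KT}. Arkani-Hamed, Lam, and Spradlin studied the closure $\Ch(k,n)_{\ge0}$ of the positive configurations. They proved that the subdivisions occurring there are the regular subdivisions into positroid polytopes, and that the resulting stratified space is homeomorphic to a polytope $P(k,n)$ \cite[Theorems 1.1 and 1.2]{ALS}.

We find the exact range of flag varieties for which this theorem holds, and we determine how far the homeomorphism is algebraic.

\subsection{}
Let $G$ be a simple, simply connected complex group with maximal torus $T$ and Borel subgroup $B$, and let $B\subseteq P\subsetneq G$ be parabolic. Lusztig's space $(G/P)_{\ge0}$ has one cell $\Pi_{>0}$ for each \emph{projected Richardson variety} $\Pi\subset G/P$. These varieties include $G/P$ itself, Schubert and Richardson varieties, and positroid varieties.

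Let $\Ch(\Pi)$ be the closure, in the Chow variety, of the set of generic $T$-orbit closures in $\Pi$. Let $\Ch(\Pi)_{\ge0}$ be the analytic closure of those that meet $\Pi_{>0}$. Each cycle $Y\in\Ch(\Pi)$ determines a subdivision $\tDelta(Y)$ of the moment polytope of $\Pi$. As in \cite{ALS}, the strata of $\Ch(\Pi)_{\ge0}$ are the fibers of $Y\mapsto\tDelta(Y)$.

Call $G/P$ \emph{admissible} if $P=B$, or if $G=\SL_n$ and $G/P$ parametrizes flags $V_k\subset V_{k+1}\subset\cdots\subset V_l$ of consecutive dimensions.

\begin{theorem}\label{thm:class}
The following are equivalent.
\begin{enumerate}
\item There is a homeomorphism from $\Ch(G/P)_{\ge0}$ to a polytope that takes the strata to the relatively open faces.
\item The same holds for $\Ch(\Pi)_{\ge0}$, for every projected Richardson variety $\Pi\subset G/P$.
\item $G/P$ is admissible.
\end{enumerate}
\end{theorem}

\subsection{}
The positive direction follows from an algebraic statement. A \emph{Bruhat polytope} is the moment polytope of a point of $(G/P)_{\ge0}$; for the Grassmannian these are the positroid polytopes. Let $\Ch^+(\Pi)\subset\Ch(\Pi)$ be the set of complex cycles $Y$ for which $\tDelta(Y)$ consists of Bruhat polytopes.

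\begin{theorem}\label{thm:toric}
Let $G/P$ be admissible, and let $\Pi\subset G/P$ be a projected Richardson variety with moment polytope $Q$. There is a rational polytope $\sP$ of dimension $\dim\Pi-\dim Q$ with the following properties.
\begin{enumerate}
\item The faces of $\sP$ are in bijection with the regular subdivisions of $Q$ into Bruhat polytopes, and with the cones of the positive tropicalization $\Trop_{>0}\Pi$.
\item $\Ch^+(\Pi)$ is Zariski open in $\Ch(\Pi)$. Its normalization is an open subset $X'_\sP$ of the toric variety $X_\sP$, and $X'_\sP$ contains the nonnegative part $X_{\sP,\ge0}$.
\item The normalization map $\psi:X'_\sP\to\Ch^+(\Pi)$ restricts to a homeomorphism of stratified spaces $X_{\sP,\ge0}\simeq\Ch(\Pi)_{\ge0}$.
\end{enumerate}
\end{theorem}

\subsection{}
For the Grassmannian, \cite{ALS} considers a map in the opposite direction. Let $\C[\Gamma]$ be the ring generated by the $T$-invariant Pl\"ucker monomials whose tropicalizations are nonnegative on $\Trop_{>0}\Gr(k,n)$. Let $\tCh(k,n)\subset\Ch(k,n)$ be the locus where all of them are regular. Question 12.4 of \cite{ALS} asks whether the morphism $\varphi:\tCh(k,n)\to\Spec\C[\Gamma]$ is an isomorphism.

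\begin{theorem}\label{thm:question}\
\begin{enumerate}
\item We have $\Spec\C[\Gamma]=X'_\sP$. The variety $\tCh(k,n)$ is the normal locus of $\Ch^+(k,n)$, and $\varphi$ is the open immersion inverse to $\psi$ over this locus.
\item Suppose that $m\ge2$, $\min(k,n-k)\ge3$, and $\max(k,n-k)\ge4m+10$. Then $\Ch(k,n)$ has exactly $m$ analytic branches along some stratum of $\Ch(k,n)_{\ge0}$.
\end{enumerate}
\end{theorem}

Thus $\varphi$ is an isomorphism when $\min(k,n-k)\le2$, where $\Ch(k,n)$ is smooth \cite{Kap}. It is not an isomorphism when $\min(k,n-k)\ge3$ and $\max(k,n-k)\ge18$. We do not decide the finitely many remaining cases.

In the range of Theorem~\ref{thm:question}(2), the inclusion $\Ch(k,n)_{\ge0}\subset\tCh(k,n)$ asserted in \cite[\S12.1]{ALS} fails: a function bounded on the positive part need not be regular along its closure. The polytope theorem of \cite{ALS} remains true, as a case of Theorem~\ref{thm:toric}.

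\subsection{}
Here is a small example. For $c>0$, consider the flag in $\R^4$ given by
$$
V_1=\langle(1,1,1,1)\rangle,\quad V_2=\langle(1,1,0,0),(0,0,1,1)\rangle,\quad V_3=\{x_1-x_2+c(x_3-x_4)=0\}.
$$
The $T_{>0}$-orbits of these flags fill the four-dimensional cell indexed by the Bruhat interval $[1324,4231]$. The polytope $\sP$ is a segment with endpoints $c=0,\infty$. Every Pl\"ucker coordinate on this cell is a monomial, so the sum of their Newton polytopes, which is the polytope used in \cite{ALS}, is only a point. We shall use a fiber polytope instead.

Now forget $V_2$. We obtain a boundary cell of the nonnegative variety of flags $V_1\subset V_3$, and no Pl\"ucker coordinate vanishes on it. The stratum of the trivial subdivision therefore has boundary points. We show that this happens for every inadmissible $G/P$.

\subsection{}
The proof of Theorem~\ref{thm:toric} rests on a rigidity statement. A reduced word for $w_0$ traces an edge path on $Q$, and Pl\"ucker ratios along the path are coordinates on an open torus in $\Pi$. We show that a degenerate orbit is still determined by its coordinates along the path. Braid moves reduce this to polygons, where it follows by sweeping across a dissection. The rest of the theorem is deduced from rigidity by dimension counts, so no explicit Pl\"ucker relations are needed outside type $A$. The fibers of $\psi$ are component groups of diagonalizable groups, and Theorem~\ref{thm:question} comes from making these groups nontrivial.

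\smallskip\noindent
{\bf Organization.} In \S\ref{sec:flag} we fix notation. In \S\ref{sec:gallery} and \S\ref{sec:rigid} we construct torus charts and prove rigidity. The polytope $\sP$ is constructed in \S\ref{sec:fan} and the map $\psi$ in \S\ref{sec:toric}. Inadmissible flag varieties are treated in \S\ref{sec:converse}, and the branches of $\Ch(k,n)$ in \S\ref{sec:branch}.

\begin{remark}
The comparison with the toric variety of the positive fan is the idea of \cite{ALS}. In type $A$, the correspondence between positive tropical points and subdivisions in Theorem~\ref{thm:toric}(1) is known: see \cite{ALS,SW} for Grassmannians, \cite{Bor,JLLO} for complete flags, and \cite{BEW} for consecutive ranks. Distinguished Pl\"ucker coordinates serve as a chart in \cite{Bor}, and reductions to two-dimensional faces appear in \cite{JLLO,BEW}. Consecutive ranks are also the dividing line in the results of Bloch and Karp \cite{BK}; see \cite{Ola} for the tropical picture. For recent work on Bruhat subdivisions see \cite{KSS,BDK}. Our compatible vectors are the points of the inverse limits studied by Lafforgue \cite{Laf}, Corey \cite{Cor}, and Corey and Olarte \cite{CO}.
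\end{remark}

\section{Flag varieties and subdivisions}\label{sec:flag}
\subsection{}
Fix a pinning of $G$, with $B=TU$, opposite Borel subgroup $B^-$, Weyl group $W$, and set of Dynkin nodes $I$. Write $P=P_J$, $K=I\setminus J$, and $\lambda=\sum_{i\in K}\omega_i$. Embed $X=G/P$ in $\prod_{i\in K}\PP(V_{\omega_i})$. The \emph{Pl\"ucker coordinates} are the extremal weight coordinates $\Delta_\gamma$, $\gamma\in W\omega_i$, with signs chosen to make them nonnegative on $X_{\ge0}$.

The \emph{support} of $x\in X$ is $E(x)=\bigsqcup_{i\in K}E_i(x)$, where $E_i(x)=\{\gamma\in W\omega_i\mid\Delta_\gamma(x)\ne0\}$. Every weight of $V_{\omega_i}$ occurring in $x$ lies in $\Conv E_i(x)$, and the moment polytope of $\overline{Tx}$ is $Q(x)=\sum_i\Conv E_i(x)$. Its vertices lie in $W\lambda$ and its edges are parallel to roots \cite{GS}. A point of $W\lambda$ has only one expression as a sum of elements of the $W\omega_i$, so $Q(x)$ determines $E(x)$. When $P=B$ and $z\in W$, we have
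\begin{equation}\label{eq:cell}
x\in \dot zU\dot z^{-1}\cdot\dot uB/B\iff u\rho\text{ minimizes }z\rho^\vee\text{ on }Q(x).
\end{equation}

\subsection{}\label{ssec:facts}
For $v\le w$, the variety $\oR_{v,w}=(B^-\dot vB\cap B\dot wB)/B$ is smooth and irreducible of dimension $\ell(w)-\ell(v)$. We use the following facts.
\begin{enumerate}
\item $R^{>0}_{v,w}:=\oR_{v,w}\cap(G/B)_{\ge0}$ is a connected component of $\oR_{v,w}(\R)$ \cite{Rie}.
\item Every $x\in R^{>0}_{v,w}$ has $Q(x)=\Conv\{u\rho\mid v\le u\le w\}$; see \cite[\S7]{TW} or \cite[Theorem A]{BH}.
\item If $w$ is minimal in $wW_J$, then $\oR_{v,w}$ projects isomorphically onto a subvariety $\oPi_{v,w}\subset X$, with closure $\Pi_{v,w}$. The $\oPi_{v,w}$ partition $X$, and $X_{\ge0}\cap\oPi_{v,w}$ is the image of $R^{>0}_{v,w}$ \cite{Lus,Rie,KLS}.
\item $X_{\ge0}$ is a closed ball whose interior is the open cell $X_{>0}$ \cite{GKL}.
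\end{enumerate}
The support is therefore constant on each cell. Faces of Bruhat polytopes are Bruhat polytopes, because $X_{\ge0}$ is closed and $T_{>0}$-stable.

Fix $\Pi=\Pi_{v,w}$, of dimension $d$. Let $E$ and $Q$ be the support and the polytope of its cell, and let $Z\subset\Pi$ be the dense open set of points with support $E$. We normalize $\Delta_{w\omega_i}=1$. The Pl\"ucker coordinates then map $Z$ to the torus
$$
\G=\{c\in(\C^\times)^E\mid c_{w\omega_i}=1\text{ for }i\in K\},
$$
whose real cocharacter space is $H=\{h\in\R^E\mid h_{w\omega_i}=0\text{ for }i\in K\}$.

\subsection{}
For $h\in H$ and a real coweight $a$, let $\tau_i(h,a)$ be the set of $\gamma\in E_i$ minimizing $h_\gamma+\langle a,\gamma\rangle$. We identify $\tau(h,a)=\bigsqcup_i\tau_i(h,a)$ with the polytope $\sum_i\Conv\tau_i(h,a)$. As $a$ varies, these are the faces of the \emph{regular subdivision} $\tDelta(h)$ of $Q$. This is the notion used in \cite{BEW}, and it is the usual one when $|K|=1$.

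The vectors inducing a given subdivision form the relative interior $\sigma^\circ$ of a \emph{secondary cone} $\sigma\subset H$. The secondary cones are the intersections with $H$ of the inner normal cones of a rational polytope $\Sigma\subset\R^E_{\ge0}$. This is the fiber polytope \cite{BS} of the projection to $Q$ from the product of the simplices on the sets $E_i$.

Let $A_\sigma\subset\G$ be the closed subgroup of all $s$ such that, on each face $\tau$ of the subdivision, $s_\gamma=\kappa_i\gamma(g)$ for $\gamma\in\tau_i$. Here $g\in T$ and $\kappa_i\in\C^\times$ may depend on $\tau$. The real cocharacter space of $A_\sigma$ is the linear span of $\sigma$.

We call $c\in\G$ \emph{compatible} with a subdivision if, for each face $\tau$, the vector $c|_\tau$, extended by zero, is the Pl\"ucker vector of a point of $X$. The group $A_\sigma$ acts freely on the compatible vectors by multiplication.

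\subsection{}\label{ssec:limit}
Let $\CC$ be the field of complex Puiseux series in $t$. A point $x\in Z(\CC)$ has a valuation $\val x\in H$ and a vector of leading coefficients $\lc x\in\G$. For rational $a$, the point $x_a=\lim_{t\to0}t^ax$ has Pl\"ucker vector $(\lc x)|_{\tau(\val x,a)}$. Thus $\lc x$ is compatible with $\tDelta(\val x)$.

Every $Y\in\Ch(\Pi)$ is the limit of $\overline{Tx}$ for some $x\in Z(\CC)$ lying in the open set of generic orbits. The support of $Y$ is $\bigcup_aTx_a$, and $\tDelta(Y)=\tDelta(\val x)$; see \cite{KSZ,Kap}. We define $\Trop_{>0}\Pi$ as the closure of the set of valuations of points $x\in Z(\CC)$ with $\lc x$ positive.

\section{Torus charts from galleries}\label{sec:gallery}
In this section $P=B$.

\subsection{}
Choose a reduced word $(i_1,\dots,i_N)$ for $w_0$, and put $z_j=s_{i_1}\cdots s_{i_j}$ and $\beta_j=z_{j-1}\alpha_{i_j}$. The group $U_j=\dot z_jU\dot z_j^{-1}$ has roots $-\beta_1,\dots,-\beta_j,\beta_{j+1},\dots,\beta_N$. Let $u_j\rho$ be the vertex of $Q$ minimizing $z_j\rho^\vee$, so that $u_0=w$ and $u_N=v$. Either $u_j=u_{j-1}$, or $u_{j-1}\rho$ and $u_j\rho$ span an edge of $Q$ in the direction $\beta_j$. We call the resulting edge path a \emph{gallery path}.

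Along such an edge, $u_j\omega_i-u_{j-1}\omega_i=m_i\beta_j$ with $m_i=-\langle u_{j-1}\omega_i,\beta_j^\vee\rangle\ge0$. The $m_i$ have no common factor, because coroots are primitive in the coroot lattice. Choose integers $n_i$ with $\sum n_im_i=1$, and define the \emph{edge coordinate}
$$
q=\prod_i\left(\Delta_{u_j\omega_i}/\Delta_{u_{j-1}\omega_i}\right)^{n_i}.
$$
Put $\T=\bigcap_jU_j\dot u_jB/B$. By \eqref{eq:cell}, this is an open subset of $\oR_{v,w}$, and it contains every point of $G/B$ with polytope $Q$. The next lemma is a form of Deodhar's decomposition \cite{Deo}.

\begin{lemma}\label{lem:torus}
A gallery path has exactly $d$ edges. Its edge coordinates give an isomorphism $\T\simeq(\C^\times)^d$ taking $R^{>0}_{v,w}$ onto $\R^d_{>0}$. On $\T$ we have $\Delta_{u_j\omega_i}/\Delta_{u_{j-1}\omega_i}=q^{m_i}$ for each edge.
\end{lemma}
\begin{proof}
Let $D=\{g\in U\mid g\dot wB\in\T\}$, so that $D\simeq\T\times\C^{N-\ell(w)}$. Write $g=n_{\beta_N}(r_N)\cdots n_{\beta_1}(r_1)$ as a product of root elements, and let $g_j$ be the product of the $j$ rightmost factors. Since $g\in U_jg_j$, the condition $g\dot wB\in U_j\dot u_jB/B$ depends only on $g_j$. When it holds, $g$ and $g_j$ give the same coordinate $\Delta_{u_j\omega_i}$ when applied to a vector of weight $w\omega_i$ in $V_{\omega_i}$.

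Suppose that $r_1,\dots,r_{j-1}$ satisfy the conditions up to $j-1$. Put $\beta=\beta_j$ and $u=u_{j-1}$. The group $U'=U_{j-1}\cap U_j$ is normalized by the root subgroups of $\pm\beta$, so
$$
g_j\dot wB\in U'n_\beta(r_j+c)\dot uB/B.
$$
Here $c$ is a regular function of $r_1,\dots,r_{j-1}$ if $\langle u\rho,\beta^\vee\rangle<0$, and is irrelevant otherwise. A computation in $\SL_2$ gives three cases.
\begin{enumerate}
\item[(a)] $\langle u\rho,\beta^\vee\rangle>0$. Then $u_j=u$ and $r_j$ is free.
\item[(b)] $\langle u\rho,\beta^\vee\rangle<0$ and $u_j=u$. Then $r_j+c=0$.
\item[(c)] $\langle u\rho,\beta^\vee\rangle<0$ and $u_j=s_\beta u$. Then $r_j+c$ is any nonzero number, and $\Delta_{u_j\omega_i}=\pm(r_j+c)^{m_i}\Delta_{u\omega_i}$.
\end{enumerate}
If these occur $N_a$, $N_b$, $N_c$ times, then $D\simeq\C^{N_a}\times(\C^\times)^{N_c}$. Hence $N_a+N_c=\dim D=N-\ell(v)$, and $N_b=\ell(v)$. The number $\ell(z_j^{-1}u_j)$ changes by $+1$, $-1$, $0$ in the three cases, and it goes from $\ell(w)$ to $N-\ell(v)$. So $N_a=N-\ell(w)$ and $N_c=d$.

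Up to sign, the edge coordinates are the coordinates on the factor $(\C^\times)^d$ of $D$. The map $\T\to(\C^\times)^d$ therefore has a section. A section is a closed embedding, and $\T$ is irreducible of dimension $d$, so the map is an isomorphism. Finally, $R^{>0}_{v,w}$ is a connected component of $\T(\R)$ on which all the Pl\"ucker ratios are positive. This identifies it with $\R^d_{>0}$ and fixes the signs.
\end{proof}

\subsection{}
A polygon with edges parallel to roots has two \emph{sides}, namely the two edge paths from the minimum to the maximum of $\rho^\vee$.

\begin{lemma}\label{lem:paths}
Every vertex of $Q$ lies on a gallery path. Any two gallery paths are related by a sequence of moves, each exchanging the two sides of a two-dimensional face of $Q$. If $Q$ is a polygon, both of its sides are gallery paths.
\end{lemma}
\begin{proof}
The normal fan of $Q$ coarsens the Coxeter fan, and every $z\in W$ is a prefix of a reduced word for $w_0$. This gives the first claim.

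Reduced words for $w_0$ are connected by braid moves. A braid move changes the gallery only around one cone of codimension two, and that cone selects a face $F$ of $Q$ of dimension at most two. The two galleries go around the cone in opposite directions. So the paths agree if $\dim F\le1$, and they follow the two sides of $F$ otherwise.

If $Q$ is a polygon, the restrictions of the $z_j\rho^\vee$ to its plane cross each root wall once, and so make a half turn. The gallery $(z_{N-j}w_0)_j$ turns the other way.
\end{proof}

\section{Rigidity}\label{sec:rigid}
From now until the end of \S\ref{sec:toric}, $X$ is admissible.

\subsection{}\label{ssec:lift}
Suppose first that $G=\SL_n$ and $K=\{k,\dots,l\}$, and identify $W\omega_j$ with the $j$-subsets of $\{1,\dots,n\}$. We extend a flag $x$ with support $E$ to a complete flag $\tilde x$, one step at a time.
\begin{itemize}
\item For $j\le k$, let $m$ be the largest element of $\bigcup E_j$, and put $V_{j-1}=V_j\cap e_m^\perp$. Then $\Delta_S(V_{j-1})=\Delta_{S\cup m}(V_j)$ for $m\notin S$.
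\item For $j\ge l$, let $m$ be the smallest element outside $\bigcap E_j$, and put $V_{j+1}=V_j+\C e_m$. Then $\Delta_{S\cup m}(V_{j+1})=\Delta_S(V_j)$ for $m\notin S$.
\end{itemize}
The other new coordinates vanish. This is the $B$-equivariant inverse of the projection $B\dot wB/B\to B\dot wP/P$. So it identifies the flags with support $E$ with the complete flags having the support of $R^{>0}_{v,w}$. The same formulas extend $c\in\G$ and $h\in H$ to vectors $\tilde c$ and $\tilde h$.

Together with Lemma~\ref{lem:torus}, this gives the following in all admissible cases.

\begin{proposition}\label{prop:chart}
The set $Z$ contains every point of $X$ with polytope $Q$. There is a homomorphism $\pi:\G\to\T=(\C^\times)^d$ inducing an open embedding $Z\to\T$ that takes $\Pi_{>0}$ onto $\R^d_{>0}$. The Pl\"ucker coordinates are $T$-homogeneous Laurent polynomials $f=(f_\gamma)_{\gamma\in E}$ on $\T$, and $Z=\{\prod_\gamma f_\gamma\ne0\}$.
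\end{proposition}

In particular, $f$ identifies $Z$ with a closed subvariety of $\G$. We also write $\pi$ for the induced linear map $H\to\R^d$.

\begin{lemma}\label{lem:lift}
In the situation of \S\ref{ssec:lift}, let $h\in H$.
\begin{enumerate}
\item If $c$ is compatible with $\tDelta(h)$, then $\tilde c$ is compatible with $\tDelta(\tilde h)$.
\item If $\tDelta(h)$ consists of Bruhat polytopes, then for each face $\tau$ of $\tDelta(\tilde h)$, each pair $(\tau_{j-1},\tau_j)$ is the support of a two-step flag with nonnegative Pl\"ucker coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=\tau(\tilde h,a)$ with $a\in\R^n$, and let $j\le k$. Decrease $a_m$, if necessary, until some set containing $m$ first attains the minimum on $E_j$. Let $\tau'\subset E_j$ be the set of minimizers at that moment. Then $\tau_{j-1}=\{S\setminus m\mid m\in S\in\tau'\}$, and $\tau_j$ is either $\tau'$ or $\{S\in\tau'\mid m\notin S\}$.

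By descending induction on $j$, for all $a$ at once, $\tilde c|_{\tau'}$ is the Pl\"ucker vector of a subspace $V'$. Then $\tilde c|_{\tau_{j-1}}$ represents $V'\cap e_m^\perp$. The vector $\tilde c|_{\tau_j}$ represents either $V'$ or its projection to $e_m^\perp$, and both contain $V'\cap e_m^\perp$. The levels $j\ge l$ are dual, so (1) follows. For (2), repeat the induction with $V'$ any nonnegative subspace with support $\tau'$.
\end{proof}

\subsection{}
Call a subdivision \emph{rigid} if $\pi$ is injective on the vectors compatible with it.

\begin{proposition}\label{prop:rigid}
Let $\xi\in\Q^d$, $b\in\R^d_{>0}$, and $x=f(t^\xi b)$. Then $\tDelta(\val x)$ consists of Bruhat polytopes and is rigid.
\end{proposition}
\begin{proof}
The curve $x(t)$ lies in $\Pi_{>0}$ for $t>0$, so all the limits $x_a$ lie in $X_{\ge0}$. This proves the first claim. By Lemma~\ref{lem:lift}(1), it is enough to prove rigidity for $P=B$.

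Let $c,c'$ be compatible vectors with $\pi(c)=\pi(c')$. Say that they \emph{agree} at a vertex $u\rho$ if $c_{u\omega_i}=c'_{u\omega_i}$ for all $i$. The points of $W\rho$ lie on a sphere, so every vertex of the subdivision is a vertex of $Q$, and every edge of $Q$ is a face of the subdivision. By the last statement of Lemma~\ref{lem:torus}, applied to each edge, $c$ and $c'$ agree along the gallery path defining $\pi$.

By Lemma~\ref{lem:paths}, it now suffices to show that agreement on the left side of a two-dimensional face $F$ implies agreement on all of $F$. The subdivision dissects $F$ into Bruhat polygons by diagonals. The dual graph of the dissection is a tree, so the polygons can be ordered so that each comes after its neighbors on the left. Each edge on the left side of a polygon $\tau$ then lies on the left side of $F$ or in an earlier polygon. By induction, $c$ and $c'$ agree on the left side of $\tau$.

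This side is a gallery path of $\tau$. The vectors $c|_\tau$ and $c'|_\tau$ represent points with polytope $\tau$, and by Lemma~\ref{lem:torus} for $\tau$ these points are equal. Hence $c$ and $c'$ agree on $\tau$.
\end{proof}

\section{Fan structure}\label{sec:fan}
\subsection{}
Let $p_\gamma(\xi)$ be the minimum of $\xi\in\R^d$ on the exponents of $f_\gamma$, and let $\init_\xi f_\gamma$ be the sum of the terms attaining it. Each $p_\gamma$ is concave and piecewise linear. The map $p=(p_\gamma):\R^d\to H$ satisfies $\pi\circ p={\rm id}$. We do not assume that $f_\gamma$ has positive coefficients; the next statement takes the place of this.

\begin{proposition}\label{prop:init}
For $\xi\in\Q^d$, each $\init_\xi f_\gamma$ is positive on $\R^d_{>0}$. The subdivision $\tDelta(p(\xi))$ is rigid and consists of Bruhat polytopes. Moreover, $\Trop_{>0}\Pi=p(\R^d)$.
\end{proposition}
\begin{proof}
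Let $b\in\R^d_{>0}$, $x=f(t^\xi b)$, and $h=\val x$. The leading coefficient vectors of the points of $Z(\CC)$ with valuation $h$ form the initial degeneration of $Z$ at $h$, a variety of dimension $d$ \cite[\S\S2.4, 3.2]{MS}. They are all compatible with $\tDelta(h)$. By Proposition~\ref{prop:rigid}, $\pi$ is injective on this variety, so its image is dense in $\T$.

We can therefore choose $x'\in Z(\CC)$ with $\val x'=h$ such that no $\init_\xi f_\gamma$ vanishes at $\pi(\lc x')$. Since $\pi(x')$ has valuation $\xi$, this gives $h=p(\xi)$. Thus $\init_\xi f_\gamma(b)$ is the leading coefficient of $f_\gamma(t^\xi b)$, and so is positive. The remaining statements follow.
\end{proof}

\begin{proposition}\label{prop:fan}
The set $p(\R^d)$ is a union of secondary cones, and $\pi$ maps these isomorphically onto the cones of a complete fan $\F$ in $\R^d$. The fan $\F$ is the normal fan of a rational polytope $\sP$ of dimension $d-\dim Q$.
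\end{proposition}
\begin{proof}
Call a secondary cone $\sigma$ \emph{positive} if $\sigma^\circ$ meets $p(\R^d)$. It then contains $p(\xi)$ in its relative interior for some rational $\xi$. So its subdivision is rigid and has a compatible vector. Hence $\pi$ is injective on $A_\sigma$ and on the span of $\sigma$. In particular $\dim\sigma\le d$.

Let $\sigma$ be positive of dimension $d$. The set of $h\in\sigma^\circ$ with $h=p(\pi h)$ is nonempty and closed in $\sigma^\circ$. It is also open. Indeed, for $h'\in\sigma^\circ$ near such an $h$, the point $p(\pi h')$ lies in the relative interior of a positive cone having $\sigma$ as a face. That cone is $\sigma$ by dimension, so $p(\pi h')=h'$. Thus $\sigma\subset p(\R^d)$.

The positive cones of smaller dimension project into finitely many hyperplanes. By continuity, $p(\R^d)$ is the union of the positive cones of dimension $d$. This constructs $\F$, and $p$ is linear on each of its cones. The smallest cone is the image of the coweight space, and has dimension $\dim Q$.

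Let $\Phi(h)=\min_{\phi\in\Sigma}\langle\phi,h\rangle$. Since $\Sigma\subset\R^E_{\ge0}$, the function $\Phi\circ p$ is concave, and it is linear on each cone of $\F$. Suppose that it is affine on a segment, and that $p$ sends an interior point of the segment into $\sigma^\circ$. Choose $\phi$ in the relative interior of the face of $\Sigma$ normal to $\sigma$. On the segment, $\langle\phi,p\rangle-\Phi\circ p$ is concave and nonnegative, and it vanishes at an interior point. So it vanishes identically, and $p$ maps the whole segment into $\sigma$. Hence the domains of linearity of $\Phi\circ p$ are exactly the maximal cones of $\F$. We let $\sP$ be the polytope with support function $\Phi\circ p$.
\end{proof}

\subsection{}
The following completes the proof of Theorem~\ref{thm:toric}(1). In type $A$, compare \cite[Theorem A]{BEW}.

\begin{proposition}\label{prop:all}
If $\tDelta(h)$ consists of Bruhat polytopes, then $h=p(\pi h)$.
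\end{proposition}
\begin{proof}
Let $P=B$. Call $h$ \emph{graded} if all vertices of $\tDelta(h)$ lie in $W\rho$ and each edge joins elements whose lengths differ by one. Subdivisions into Bruhat polytopes are graded, by \S\ref{ssec:facts}(2). We show that every graded $h$ lies in $p(\R^d)$.

Suppose first that $Q$ is a polygon. Each side has $d$ edges, along which the length drops by one at each step. Call the intermediate vertices of the two sides $L_j$ and $R_j$, for $1\le j\le d-1$. A graded subdivision uses, for each $1\le j\le d-2$, at most one of the crossing diagonals $L_jR_{j+1}$ and $R_jL_{j+1}$, and it uses no others. Modulo the smallest cone, $h$ is determined by the lengths of the bounded edges of the dual tropical tree, and these lengths are arbitrary. So a dissection with $r$ diagonals has a simplicial cone of dimension $r$ modulo the smallest cone.

Thus a maximal cone of $\F$ uses one diagonal for each $j$. Since $\F$ is complete, each facet of this cone lies in a second maximal cone, which must be obtained by flipping one diagonal. Hence every graded subdivision occurs in $\F$. In particular, a graded vector on a polygon is determined by its values on either side.

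For general $Q$, put $h'=p(\pi h)$. The edges of $Q$ are faces of both subdivisions, so on each edge the differences $h_{u_j\omega_i}-h_{u_{j-1}\omega_i}$ are proportional to the $m_i$, and likewise for $h'$. Since $\pi h=\pi h'$, the two vectors agree along the gallery path. By Lemma~\ref{lem:paths} and the polygon case, $h=h'$.

In the situation of \S\ref{ssec:lift}, it remains to check that $\tilde h$ is graded. We use Lemma~\ref{lem:lift}(2). A vertex of $\tDelta(\tilde h)$ is a chain of subsets, hence a permutation. An edge is parallel to a root, so its endpoints differ by exchanging two values $\alpha<\beta$. If it is not a Bruhat cover, some value $\gamma$ with $\alpha<\gamma<\beta$ sits in a position $j$ between them. Then $\tau_{j-1}=\{S\alpha,S\beta\}$ and $\tau_j=\{S\alpha\gamma,S\gamma\beta\}$ for some $S$. No nonnegative flag has this support, because
$$
\Delta_{S\gamma}\Delta_{S\alpha\beta}=\Delta_{S\alpha}\Delta_{S\gamma\beta}+\Delta_{S\beta}\Delta_{S\alpha\gamma}.\qedhere
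$$
\end{proof}

\section{The toric neighborhood}\label{sec:toric}
\subsection{}\label{ssec:open}
We identify a positive cone $\sigma$ with its image in $\F$. The toric variety $X_\sP$ has dense torus $\T/T$ and orbits $O_\sigma=\T/\pi(A_\sigma^0)$, where $A^0_\sigma$ is the identity component.

Since $p_\gamma$ is linear on $\sigma$, the initial form $f^\sigma_\gamma=\init_\xi f_\gamma$ is the same for all $\xi\in\sigma^\circ$. Dividing $f_\gamma$ by a monomial of $f^\sigma_\gamma$ gives a regular function $g_\gamma$ on the affine chart of $\sigma$. Let $X'_\sP$ be the open set given on this chart by $\prod_\gamma g_\gamma\ne0$. It meets $O_\sigma$ in the image of
$$
\Omega_\sigma=\{b\in\T\mid f_\gamma^\sigma(b)\ne0\text{ for all }\gamma\},
$$
so the definitions on different charts agree. By Proposition~\ref{prop:init}, $X_{\sP,\ge0}\subset X'_\sP$.

For $b\in\Omega_\sigma$ and rational $\xi\in\sigma^\circ$, we have $f^\sigma(b)=\lc f(t^\xi b)$. So $f^\sigma(b)$ is compatible with the subdivision of $\sigma$, and $\pi(f^\sigma(b))=b$. By Proposition~\ref{prop:chart} for the face $\tau$, the vector $f^\sigma(b)|_\tau$ represents a unique point of $X$. Let $Y_\sigma(b)$ be the union of the $T$-orbits of these points.

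\begin{lemma}\label{lem:fiber}
The set $\Omega_\sigma$ is stable under $\pi(A_\sigma)$. For $b,b'\in\Omega_\sigma$, we have $Y_\sigma(b)=Y_\sigma(b')$ if and only if $b'\in\pi(A_\sigma)b$.
\end{lemma}
\begin{proof}
Let $s\in A_\sigma$. For generic $b$, the vectors $sf^\sigma(b)$ and $f^\sigma(\pi(s)b)$ are compatible and have the same image under $\pi$. By rigidity they are equal. This is an identity of Laurent polynomials, so it holds for all $b$. That proves stability and the ``if'' direction. Conversely, if $Y_\sigma(b)=Y_\sigma(b')$, then $s=f^\sigma(b')/f^\sigma(b)$ lies in $A_\sigma$ by definition, and $b'=\pi(s)b$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:toric}(2) and (3)]
Consider the closure in $X'_\sP\times\Ch(\Pi)$ of the graph of the rational map $Tx\mapsto\overline{Tx}$. A point $(y,Y)$ of this closure is the limit of some $x\in Z(\CC)$. If $y\in O_\sigma$, then $\pi(x)$ has valuation $\xi\in\sigma^\circ$, and its leading coefficient $b\in\Omega_\sigma$ represents $y$. Hence $\val x=p(\xi)$ and $\lc x=f^\sigma(b)$.

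By \S\ref{ssec:limit}, $Y$ has support $Y_\sigma(b)$, which depends only on $y$ by Lemma~\ref{lem:fiber}. Only finitely many cycles have a given support and degree. So the closure of the graph is finite and birational over the normal variety $X'_\sP$, and we obtain a morphism $\psi:X'_\sP\to\Ch(\Pi)$.

The cycle $\psi(y)$ determines $\sigma$. By Lemma~\ref{lem:fiber}, each fiber of $\psi$ lies in an orbit of the finite group $\pi(A_\sigma)/\pi(A^0_\sigma)$. This group is trivial for the smallest cone, so $\psi$ is birational. By Zariski's main theorem, $X'_\sP$ is an open subset of the normalization of $\Ch(\Pi)$.

Next, take a point of the normalization lying over $\Ch^+(\Pi)$, and write it as the limit of some $x\in Z(\CC)$. By Proposition~\ref{prop:all}, $\val x=p(\xi)$, where $\xi=\val\pi(x)$. So no $\init_\xi f_\gamma$ vanishes at $\lc\pi(x)$, and $x$ has its limit in $X'_\sP$. Thus $X'_\sP$ is the full preimage of $\Ch^+(\Pi)$. The normalization map is closed and surjective, so $\Ch^+(\Pi)$ is open. This proves (2).

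The space $X_{\sP,\ge0}$ is compact, and the image of $\Pi_{>0}$ is dense in it. So $\psi(X_{\sP,\ge0})=\Ch(\Pi)_{\ge0}$. Suppose that two nonnegative points have the same image. They lie in one orbit $O_\sigma$, and are represented by $b,b'\in\R^d_{>0}$. Then $f^\sigma(b')/f^\sigma(b)$ is a positive real point of $A_\sigma$. It therefore lies in $A^0_\sigma$, and the two points coincide.

So $\psi$ restricts to a homeomorphism, and it takes the positive part of $O_\sigma$ onto the stratum of $\sigma$. This proves (3).
\end{proof}

The moment map identifies $X_{\sP,\ge0}$ with $\sP$ as a stratified space \cite[\S4.2]{Ful}. This gives the implication (3)$\Rightarrow$(2) of Theorem~\ref{thm:class}, and (2)$\Rightarrow$(1) is trivial.

\section{Inadmissible flag varieties}\label{sec:converse}
We now prove the implication (1)$\Rightarrow$(3) of Theorem~\ref{thm:class}. In this section $\Pi=X$, so $Z$ is the locus where no Pl\"ucker coordinate vanishes.

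\subsection{}
\begin{proposition}\label{prop:boundary}
If $X_{\ge0}\cap Z=X_{>0}$, then $X$ is admissible.
\end{proposition}
\begin{proof}
We may assume that $J\ne\emptyset$. Put $w=w_0w_J$. Fix $i\in J$, and define $i'\in J$ by $\alpha_{i'}=-w_J\alpha_i$. The coweight $\omega_i^\vee$ is positive on $\lambda$ and negative on $w\lambda$, so $s_i\le w$. Thus $D=\Pi_{s_i,w}$ is a prime divisor in $X$. By hypothesis, some $\Delta_\gamma$ with $\gamma\in W\omega_j$, $j\in K$, vanishes on the cell of $D$, and hence on $D$. The divisor of $\Delta_\gamma$ is a translated Schubert divisor, so it equals $D$.

We construct a second equation for $D$. The $P$-submodules generated by the highest weight vectors of $V_{\omega_i}$ and $V_{\omega_{i'}}$ are dual to each other as modules for the derived Levi subgroup. So their tensor product contains a $P$-eigenvector $\epsilon$ of weight $\omega_i+w_J\omega_{i'}$. The function
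$$
\phi_i(g)=(\Delta_{\omega_i}\otimes\Delta_{w_0\omega_{i'}})(g\epsilon)
$$
is a section of a line bundle on $X$, and has weight $\omega_i+w_0\omega_{i'}$ under left translation by $T$.

The functional $\Delta_{w_0\omega_{i'}}$ is $U$-invariant. So for $n\in U$, the value $\phi_i(n\dot w)$ is a fixed nonzero multiple of $\Delta_{\omega_i}(n\dot wv_{\omega_i})$, where $v_{\omega_i}$ is a highest weight vector. Hence the zero set of $\phi_i$ meets the open cell $B\dot wP/P$ in a dense subset of $D$. Its other components, if any, are Schubert divisors. These contain the base point $P/P$, and so does $D$, since $s_i\in W_J$.

On the other hand, $\phi_i(\dot w_0g)$ is proportional to $\phi_{i'}(g)$. So the zero set of $\phi_i$ meets the opposite cell $B^-P/P$ in an irreducible set. It therefore has $D$ as its only component, and $\phi_i$ is proportional to a power $\Delta_\gamma^m$. Comparing weights gives
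$$
\omega_i+w_J\omega_{i'}=m\omega_j,\qquad \omega_i+w_0\omega_{i'}=m\gamma.
$$
These vectors have the same length, so $(\omega_i,w_J\omega_{i'})=(\omega_i,w_0\omega_{i'})$. The right side is the minimum of $(\omega_i,\cdot)$ on $W\omega_{i'}$.

Let $\beta$ be a positive root with full support. Since $(\omega_i,\beta)>0$, minimality under the reflection $s_\beta$ gives $(\omega_{i'},w_J\beta)\le0$. But $w_J\beta$ is a positive root with the same coefficients as $\beta$ at the nodes of $K$. So $\alpha_{i'}$ does not occur in $w_J\beta$. This holds for every $i\in J$, so
\begin{equation}\label{eq:trunc}
w_J\beta\text{ is obtained from }\beta\text{ by deleting the terms }\alpha_i,\ i\in J.
\end{equation}

Apply \eqref{eq:trunc} to the highest root $\theta$. Then $K$ is the support of a root, and so is connected. In type $A$, this says that $X$ is admissible.

In any other type, $\theta$ is orthogonal to all simple roots but one, say $\alpha_i$, and $\alpha_i$ has coefficient $2$ in $\theta$. Since $w_J\theta\ne\theta$, we have $i\in J$. Then $\theta-\alpha_i$ is a root with full support, and \eqref{eq:trunc} gives $w_J(\theta-\alpha_i)=w_J\theta$, a contradiction.
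\end{proof}

\subsection{}
Let $\Theta\subset\Ch(X)_{\ge0}$ be the stratum of the trivial subdivision, and put $Z_{\ge0}=X_{\ge0}\cap Z$.

\begin{proposition}
If $\Theta$ is a manifold without boundary, then $Z_{\ge0}=X_{>0}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:torus} and \S\ref{ssec:facts}(3), each cell of $X_{\ge0}$ is the positive part of a torus on which $T$ acts through a homomorphism. Hence $Tx\cap X_{\ge0}=T_{>0}x$ for all $x\in X_{\ge0}$.

Let $\mu$ be the moment map of $X$. For $x\in Z$, it induces a bijection from $T_{>0}\simeq T_{>0}x$ to the interior of $Q$, which contains $0$. It sends $\overline{Tx}\setminus Tx$ to the boundary of $Q$. Consider the compact semialgebraic set
$$
\{(Y,x)\in\Ch(X)_{\ge0}\times X_{\ge0}\mid x\in Y,\ \mu(x)=0\}.
$$
Its projection to $\Ch(X)_{\ge0}$ has dense image, so is surjective. By the remarks above, the projection is bijective over $\Theta$. We obtain a continuous map $s:\Theta\to Z_{\ge0}$ such that $Y$ has support $\overline{Ts(Y)}$.

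The continuous map $T_{>0}\times\Theta\to Z_{\ge0}$, $(g,Y)\mapsto g\,s(Y)$, is injective, because an irreducible support and a degree determine a cycle. It is also surjective. Indeed, any $x\in Z_{\ge0}$ is a limit of generic points of $X_{>0}$. A subsequence of their orbit closures converges to a cycle $Y$ containing $x$. Then $Q$ is a face of $\tDelta(Y)$, so $Y\in\Theta$ and $x\in T_{>0}s(Y)$.

This bijection is semialgebraic, so its source has dimension $\dim X$. If $\Theta$ is a manifold, invariance of domain shows that $Z_{\ge0}$ is open in $X(\R)$. It then contains no boundary point of the ball $X_{\ge0}$, and $Z_{\ge0}=X_{>0}$ by \S\ref{ssec:facts}(4).
\end{proof}

Relatively open faces of a polytope are manifolds, so the two propositions complete the proof of Theorem~\ref{thm:class}.

\section{\texorpdfstring{Branches of $\Ch(k,n)$}{Branches of Ch(k,n)}}\label{sec:branch}
In this section $\Pi=\Gr(k,n)$.

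\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:question}(1)]
By \cite[Theorem 10.3 and Proposition 11.8]{ALS}, $\Spec\C[\Gamma]$ is obtained by the construction of \S\ref{ssec:open}, with the same cones $\sigma$ and with a Pl\"ucker cluster torus in place of $\T$. For either torus, the characters are Pl\"ucker monomials. So in both cases the coordinate ring over $\sigma$ is generated by the $T$-invariant Pl\"ucker monomials whose tropicalizations are nonnegative on $\sigma$. Hence $\Spec\C[\Gamma]=X'_\sP$.

The map $\psi\circ\varphi$ is the identity on a dense open set, so it is the inclusion of $\tCh(k,n)$. Thus $\varphi$ is a section of the normalization map, and $\tCh(k,n)$ lies in the normal locus of $\Ch^+(k,n)$. Conversely, $\psi$ is an isomorphism over the normal locus, so all of $\C[\Gamma]$ is regular there.
\end{proof}

All multiplicities in cycles of $\Ch(k,n)$ equal one \cite{Kap}, so such a cycle is determined by its support. Lemma~\ref{lem:fiber} and the injectivity of $\pi$ on $A_\sigma$ now show that
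\begin{equation}\label{eq:branch}
\Ch(k,n)\text{ has exactly }|A_\sigma/A_\sigma^0|\text{ branches at each point of }\psi(O_\sigma\cap X'_\sP).
\end{equation}
It remains to find a positive cone $\sigma$ for which $A_\sigma$ has $m$ components.

\subsection{}
We use vectors of tropical minors, as in \cite{HJS,FR}. Place the points $1,\dots,n$ in order on a unit circle. Split them into a set $R$ of $k$ \emph{rows} and a set $C$ of $n-k$ \emph{columns}. Let $z_{rj}$, for $r\in R$ and $j\in C$, be rational numbers very close to the Euclidean distances $|rj|$.

Let $x\in\Gr(k,n)(\CC)$ be the point with $\Delta_R=1$ and $\Delta_{R\setminus r\cup j}=t^{z_{rj}}$. Expanding determinants gives \cite[Proposition 5.2]{Pos}
$$
\Delta_S(x)=\sum_M(-1)^{{\rm cr}(M)}\,t^{z(M)}.
$$
The sum is over perfect matchings $M$ of $R\setminus S$ with $S\setminus R$. Here ${\rm cr}(M)$ is the number of crossings of chords, and $z(M)=\sum_{rj\in M}z_{rj}$.

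Call $M$ \emph{optimal} if it minimizes $z(M)$ among matchings with the same vertices. Uncrossing two chords strictly shortens them, so optimal matchings have no crossings. Thus $\lc x$ is positive, and $h=\val x$ lies in $\sigma^\circ$ for a positive cone $\sigma$.

A \emph{tie} is a cycle in the complete bipartite graph on $R\sqcup C$ whose two alternating matchings are both optimal.

\begin{lemma}\label{lem:tie}
The map $s\mapsto(s_{rj})=(s_{R\setminus r\cup j}/s_R)$ identifies $A_\sigma$ with the group of matrices in $(\C^\times)^{R\times C}$ for which the two matchings of every tie have equal products.
\end{lemma}
\begin{proof}
For $a\in\R^n$, the face $\tau(h,a)$ consists of the sets $S$ arising from the partial matchings of least weight, where the edge $rj$ has weight $z'_{rj}=z_{rj}+a_j-a_r$. By duality for bipartite matching, there are $y_r,y_j\ge0$ with $z'_{rj}+y_r+y_j\ge0$, such that equality holds on every edge of a least matching.

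Replace $a_j$ by $a_j+y_j$ and $a_r$ by $a_r-y_r$. This enlarges the face and makes all weights nonnegative. So it suffices to consider faces $\tau_L$ of the following form: all weights are nonnegative, $L$ is the graph of edges of weight zero, and $\tau_L$ consists of the sets arising from matchings in $L$. Each such face contains $R$.

If $S\in\tau_L$, the optimal matchings for $S$ are exactly its matchings in $L$. Every $S$ lies in some $\tau_L$. Hence the ties are exactly the cycles of the graphs $L$.

If $s\in A_\sigma$, then on $\tau_L$ it has the form $s_S=\prod_{i\in S}g_i$. So $s_S/s_R=\prod_{rj\in M}s_{rj}$ for any optimal matching $M$ for $S$. This shows that $s$ is determined by its matrix and that the tie conditions hold.

Conversely, suppose that a matrix satisfies the tie conditions. Two optimal matchings for $S$ differ by ties, so the same formula defines $s$. On each graph $L$ we can write $s_{rj}=g_j/g_r$, so $s\in A_\sigma$.
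\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm:question}(2)]
The construction is symmetric in rows and columns, so assume that $k\ge3$ and $n-k\ge4m+10$. Put $u=10m$ and $b_i=100im$, and define sets of integers
\begin{align*}
\mathsf A&=\{j,\ u+j\mid0\le j\le m\},\\
\mathsf B&=\{b_1,\ b_1+1,\ b_2,\ b_2+1,\ b_3,\ b_3+u\},\\
\mathsf C&=\{b_1+j,\ b_2+u+j\mid1\le j\le m\}\cup\{b_3+u,\ b_3+u+m\}.
\end{align*}
They have $4m+10$ elements in total. Each $c\in\mathsf C$ has exactly two expressions $a+b$ with $a\in\mathsf A$ and $b\in\mathsf B$:
\begin{equation}\label{eq:sums}
\begin{aligned}
j+b_1&=(j-1)+(b_1+1),&\quad (u+j)+b_2&=(u+j-1)+(b_2+1),\\
u+b_3&=0+(b_3+u),&\quad (u+m)+b_3&=m+(b_3+u).
\end{aligned}
\end{equation}

Place three rows $r_1,r_2,r_3$ at the vertices of an equilateral triangle, and fix a small rational $\varepsilon>0$. Near the midpoints of the arcs $r_1r_2$, $r_2r_3$, $r_3r_1$, place columns indexed by $\mathsf A$, $\mathsf B$, $\mathsf C$ respectively, so that the distances satisfy
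\begin{equation}\label{eq:special}
z_{r_1a}-z_{r_2a}=\varepsilon a,\qquad z_{r_2b}-z_{r_3b}=\varepsilon b,\qquad z_{r_1c}-z_{r_3c}=\varepsilon c.
\end{equation}
Place the other rows and columns anywhere. Choose rational $z$ close to the distances and generic subject to \eqref{eq:special}.

By genericity, a tie can pass only through columns in $\mathsf A$, $\mathsf B$, $\mathsf C$, and only along the two edges named in \eqref{eq:special}. A four-cycle of this kind uses two columns of the same family, and its matchings have different weights. The other possibility is a hexagon through columns $a,b,c$, whose matchings differ in weight by $\varepsilon(a+b-c)$. These two matchings have weight near $3$, and the other matchings on the same vertices have weight near $4$ or more. So the ties are exactly the hexagons with $a+b=c$.

Put $\alpha_a=s_{r_1a}/s_{r_2a}$, $\beta_b=s_{r_2b}/s_{r_3b}$, and $\gamma_c=s_{r_1c}/s_{r_3c}$. By Lemma~\ref{lem:tie}, $A_\sigma$ is the product of a torus and the group defined by
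$$
\alpha_a\beta_b=\gamma_c\qquad\text{whenever }a+b=c.
$$
Eliminate the $\gamma_c$, and put $\zeta=\beta_{b_1+1}/\beta_{b_1}$ and $\eta=\beta_{b_2+1}/\beta_{b_2}$. The first line of \eqref{eq:sums} gives $\alpha_j=\zeta^j\alpha_0$ and $\alpha_{u+j}=\eta^j\alpha_u$. The second line determines $\beta_{b_3+u}$ and imposes the single equation $\zeta^m=\eta^m$. Hence $A_\sigma$ has exactly $m$ components, and \eqref{eq:branch} completes the proof.
\end{proof}

\subsection{}
Theorem~\ref{thm:class} concerns the stratification by subdivisions. It leaves open the topology of the underlying space in the inadmissible cases.

\begin{question}
Is $\Ch(G/P)_{\ge0}$ homeomorphic to a closed ball for every $G/P$?
\end{question}

\end{document}
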